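# Noise, denoise, reflect: a short proof of logarithmic-query Gaussian sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that a Gaussian with precision spectrum in $[1,\kappa]$ can be sampled with a number of smoothed-score queries logarithmic in $\kappa$. The known proofs approximate the inverse square root by a rational function, using sinc quadrature or Zolotarev's elliptic functions. We give a half-page proof that needs neither. The sampler adds noise, denoises, and reflects the current point through the denoised point. The analysis consists of one scalar identity and a count, and it attains the best known query bound up to a constant. We also give short proofs of Liu's finite-bit upper and lower bounds.

## 1. Introduction

### The problem

The target is $\pi=\mathcal N(\mu,\Sigma)$ on $\mathbb R^d$, where $\kappa^{-1}I\preceq\Sigma\preceq I$. The sampler knows $d$ and $\kappa\ge1$, but not $\mu$ or $\Sigma$. A query $(\tau,y)$ with $\tau>0$ returns the smoothed score
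$$
s_\tau(y)=\nabla\log\bigl(\pi*\mathcal N(0,\tau I)\bigr)(y)=-(\Sigma+\tau I)^{-1}(y-\mu).
$$
A sampler is *$\delta$-accurate* if its output law is within total variation distance $\delta$ of $\pi$ for every admissible target. Throughout, $L=\log(e\sqrt d/\delta)$.

### Previous results

The main theorem of Liu [1, Theorem 1] gives a $\delta$-accurate sampler with $O((\log\kappa+L)L)$ queries, for an arbitrary unknown mean. The proof discretizes an integral representation of $x^{-1/2}$. It bounds the error using Poisson summation, the Fourier transform of $\operatorname{sech}$, and two tail estimates.

Becker, Kargin, Hassibi, Ozdaglar and Parrilo [2] improved the bound to $O(\log(2\kappa)L)$ and proved a matching lower bound for oblivious score-span algorithms. Their upper bound rests on Zolotarev's rational approximant, which is built from Jacobi elliptic functions, and on its convergence rate.

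Wainwright [3] obtains logarithmic dependence on $\kappa$ for all strongly log-concave targets, but with polynomial dependence on $d$.

### What is new

Our main contribution is a simpler proof of the following theorem. It implies Liu's bound and matches the order obtained in [2].

**Theorem 1.** *For all $d\ge1$, $\kappa\ge1$ and $\delta\in(0,1)$, there is a $\delta$-accurate sampler that makes at most*
$$
\log_2(2\kappa)\,\bigl\lceil\log_3(\sqrt d/\delta)\bigr\rceil+2
$$
*queries. The mean may be arbitrary and unknown. If it is known, the $+2$ can be dropped.*

The whole proof is in Section 2. Its only outside facts are Pinsker's inequality and the formula for the KL divergence between two Gaussians, both also used in [1]. Each step of our sampler preserves $\pi$ exactly. There is therefore no square root to approximate and no discretization error to bound. We only need to show that the starting point is forgotten.

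The later sections are not needed for Theorem 1. They recover the other headline claims of [1].

- Section 3 gives the same order of queries in the nonadaptive, single-point format of Liu's sampler.
- Section 4 proves the finite-bit upper bound in a slightly stronger form.
- Section 5 proves one explicit inequality that implies both of Liu's Gaussian bit lower bounds.

Our samplers differ from Liu's. We prove the complexity statements of [1], and do not reanalyze the particular quadrature rules used there.

### Credit for the ingredients

For Gaussian targets, our update is the implicit midpoint Langevin step, which is known to be unbiased in that case [4, 5, 6]. Klatzer et al. [6] write it as a relaxed proximal step, and show that the best constant step size needs on the order of $\sqrt\kappa$ iterations. Products of factors $(v-\tau)/(v+\tau)$ with geometrically spaced $\tau$ go back to the ADI method [7] and to Newman [8]. The two-query initialization is Liu's.

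The observation here is that an implicit midpoint step of any size costs exactly one smoothed-score query, so geometric step sizes prove the theorem directly. To our knowledge, this proof has not appeared before.

## 2. Proof of Theorem 1

Write $\|b\|_*=\|\Sigma^{-1/2}b\|$, so that $\|b\|\le\|b\|_*\le\sqrt\kappa\,\|b\|$. Matrix norms are operator norms.

We use a standard estimate. If $H$ is symmetric, commutes with $\Sigma$, and has $\|H\|\le\frac12$, then
$$
d_{\rm TV}\bigl(\mathcal N(\mu+b,\Sigma(I+H)),\,\pi\bigr)\le\tfrac12\sqrt{\|b\|_*^2+d\|H\|^2}. \tag{1}
$$
Indeed, the KL divergence equals $\frac12\|b\|_*^2+\frac12\sum_i\bigl(h_i-\log(1+h_i)\bigr)$, where the $h_i$ are the eigenvalues of $H$. Now use $h-\log(1+h)\le h^2$ for $|h|\le\frac12$, and Pinsker's inequality $d_{\rm TV}\le\sqrt{\mathrm{KL}/2}$.

**The sampler.** Set
$$
k=\lceil\log_3(\sqrt d/\delta)\rceil,\qquad n=\lfloor k\log_2(2\kappa)\rfloor,\qquad \tau_j=2^{-j/k}.
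$$
Start from a deterministic point $X_0$ with $\|X_0-\mu\|_*\le1$. If $\mu$ is known, take $X_0=\mu$. For $j=1,\dots,n$, draw a fresh $Z_j\sim\mathcal N(0,I)$ and set
$$
Y_j=X_{j-1}+\sqrt{\tau_j}\,Z_j,\qquad
X_j=2\bigl(Y_j+\tau_j s_{\tau_j}(Y_j)\bigr)-X_{j-1}. \tag{2}
$$
Output $X_n$.

**The law of the iterates.** In an orthonormal eigenbasis of $\Sigma$, the coordinates evolve independently. Fix one, with eigenvalue $v$, and let $x_j,z_j$ be the corresponding coordinates of $X_j-\mu$ and $Z_j$. Put $r_j=(v-\tau_j)/(v+\tau_j)$. Since $1-r_j^2=4v\tau_j/(v+\tau_j)^2$, the update (2) reads
$$
x_j=\frac{2v}{v+\tau_j}\bigl(x_{j-1}+\sqrt{\tau_j}\,z_j\bigr)-x_{j-1}
=r_jx_{j-1}+\sqrt{v(1-r_j^2)}\;z_j. \tag{3}
$$
By induction, with $P_j(v)=r_1\cdots r_j$,
$$
x_j\sim\mathcal N\bigl(P_j(v)\,x_0,\ v\,(1-P_j(v)^2)\bigr). \tag{4}
$$

**The count.** Every factor has $|r_j|\le1$, and $|r_j|\le\frac13$ whenever $v/2\le\tau_j<v$. The latter condition says
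$$
k\log_2(1/v)<j\le k\log_2(1/v)+k.
$$
Exactly $k$ integers satisfy it, and they all lie in $[1,n]$. Hence
$$
|P_n(v)|\le\varepsilon:=3^{-k}\le\min\{1/3,\ \delta/\sqrt d\}
\qquad\text{for all } v\in[1/\kappa,1]. \tag{5}
$$
By (4), we may apply (1) with $b=P_n(\Sigma)(X_0-\mu)$ and $H=-P_n(\Sigma)^2$. This gives
$$
d_{\rm TV}(\mathcal L(X_n),\pi)\le\tfrac12\sqrt{\varepsilon^2+d\varepsilon^4}\le\delta .
$$

**The starting point for an unknown mean.** For every $T>0$,
$$
\|Ts_T(0)-\mu\|_*=\|\Sigma^{1/2}(\Sigma+TI)^{-1}\mu\|\le\|\mu\|/T. \tag{6}
$$
Also $\|\mu\|=\|(\Sigma+I)s_1(0)\|\le2\|s_1(0)\|$. So we may take $T=1+2\|s_1(0)\|$ and $X_0=Ts_T(0)$, at a cost of two queries. ∎

*Remark.* The update has a simple meaning. If $X\sim\pi$ and $Y=X+\sqrt\tau Z$, then $X$ given $Y$ is Gaussian with mean $Y+\tau s_\tau(Y)$. A Gaussian is symmetric about its mean, so reflecting $X$ through that point preserves $\pi$. The step contracts the directions whose variance is comparable to $\tau$, and it expands none.

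## 3. All queries at one point

The sampler (2) is sequential. For centered targets, Liu's sampler makes all its queries in parallel at a single Gaussian point. Estimate (5) also gives a sampler of that form, through Newman's construction [8].

**Proposition 2.** *Let $\mu=0$. There are $q=O(\log(2\kappa)L)$ levels $a_i>0$ and weights $c_i\in\mathbb R$, depending only on $d,\kappa,\delta$, such that*
$$
\sum_{i=1}^q c_i\bigl(Z+a_is_{a_i}(Z)\bigr),\qquad Z\sim\mathcal N(0,I),
$$
*is $\delta$-accurate.*

*Proof.* Take the parameters of Section 2 with $\delta/18$ in place of $\delta$. If $n$ is odd, increase it by one, which preserves (5). Put $q=n/2$ and split
$$
p(t)=\prod_{j=1}^n(t+\tau_j)=A(t^2)+tB(t^2),\qquad \deg A=q>\deg B.
$$
For real $y$,
$$
A(-y^2)=\operatorname{Re}p(\mathrm iy)=|p(\mathrm iy)|\cos\Bigl(\sum_j\arctan(y/\tau_j)\Bigr).
$$
As $y$ runs over $(0,\infty)$, the angle increases from $0$ to $q\pi$, so the cosine vanishes $q$ times. Thus $A$ has $q$ distinct negative roots $-a_i$, and partial fractions give $B(v)/A(v)=\sum_i c_i/(v+a_i)$.

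Since $Z+as_a(Z)=\Sigma(\Sigma+aI)^{-1}Z$, the output is $f(\Sigma)Z$ with $f(v)=vB(v)/A(v)$. For $v\in[1/\kappa,1]$, the number $t=\sqrt v$ lies in the same interval, and
$$
\frac{f(v)}{\sqrt v}=\frac{p(t)-p(-t)}{p(t)+p(-t)}=\frac{1-P_n(t)}{1+P_n(t)}.
$$
By (5),
$$
\Bigl|\frac{f(v)^2}{v}-1\Bigr|=\frac{4|P_n(t)|}{(1+P_n(t))^2}\le9\varepsilon\le\frac{\delta}{2\sqrt d}.
$$
Now apply (1) with $b=0$. ∎

## 4. The finite-bit upper bound

In Liu's finite-bit model, each query comes with an encoder $\mathbb R^d\to\{0,1\}^{B}$, and the sampler sees only the encoded score. The query, the length $B$ and the encoder may depend on the sampler's randomness and on earlier messages. The cost $Q$ is the worst-case total number of bits received.

**Theorem 3.** *If a bound $\|\mu\|\le M$ is known, there is a $\delta$-accurate sampler with*
$$
Q=O\bigl(d\,\log(2\kappa)\,L\,\log(2\kappa d/\delta)+d\log(1+M)\bigr).
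$$

This implies the bound of [1, Theorem 3], which has $\log(e\kappa)+L$ in place of our factor $\log(2\kappa)$. A known mean reduces to $M=0$ by translation. The proof rounds the iterates using subtractive dither [9].

*Proof.* **Start.** Let $T=2M+1$. The vector $Ts_T(0)$ has norm at most $M$. By (6), it is within $\frac12$ of $\mu$ in $\|\cdot\|_*$. The encoder sends its nearest point $X_0$ in $(\kappa d)^{-1/2}\mathbb Z^d$. This takes $O(d\log(2+M\sqrt{\kappa d}))$ bits and gives $\|X_0-\mu\|_*\le1$.

**Rounding.** Use the parameters of Section 2 with $\delta/3$ in place of $\delta$, and set $\gamma=\delta/(3n\sqrt{\kappa d})$. Let $\widehat X_0=X_0$. Define $\widehat X_j$ by applying (2) to $\widehat X_{j-1}$ and rounding to the nearest point of $U_j+\gamma\mathbb Z^d$. Here $U_j$ is a fresh uniform point of $[0,\gamma)^d$.

Whatever point is rounded, the error $e_j$ is uniform on $[-\gamma/2,\gamma/2]^d$. This holds conditionally on all the $Z_i$ and on $U_1,\dots,U_{j-1}$. So the sequence $(e_j)$ is independent of $(Z_j)$.

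Let $X_j$ be the unrounded chain driven by the same $Z_j$, and put $\Delta_j=\widehat X_j-X_j$. By (3),
$$
\Delta_j=(\Sigma-\tau_jI)(\Sigma+\tau_jI)^{-1}\Delta_{j-1}+e_j.
$$
Hence $\Delta_j$ is independent of $X_j$, and $\|\Delta_j\|_*\le n\gamma\sqrt{\kappa d}=\delta/3$.

Now condition on $\Delta_n$. The law of $X_n$ is within $\delta/3$ of $\pi$. By (1), translating $\pi$ by $\Delta_n$ moves it by at most $\delta/6$. Therefore $d_{\rm TV}(\mathcal L(\widehat X_n),\pi)\le\delta/2$.

**Encoding.** By (4), $\mathbb E\|X_j-\mu\|\le\sqrt d+1$, so $\mathbb E\|\widehat X_j-X_0\|\le\sqrt d+3\le4\sqrt d$. Put $R=8n\sqrt d/\delta$. By Markov's inequality and a union bound, all the $\widehat X_j$ lie within distance $R$ of $X_0$, except with probability $\delta/2$.

The $j$th encoder sends the index of $\widehat X_j$ among the at most $(1+2R/\gamma)^d$ grid points in that ball. If $\widehat X_j$ lies outside, it sends an arbitrary index. This adds at most $\delta/2$ to the error. Since $R/\gamma=24n^2d\sqrt\kappa/\delta^2$, each of the $n$ messages has $O(d\log(2\kappa d/\delta))$ bits. ∎

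## 5. The finite-bit lower bounds

**Theorem 4.** *Let $\delta\in[0,1)$ and $K=(\kappa+1)/(2\sqrt\kappa)$. Every $Q$-bit sampler that is $\delta$-accurate on all centered targets satisfies*
$$
Q\ge\frac12\Bigl\lfloor\frac d2\Bigr\rfloor\log_2K-2\log_2\frac1{1-\delta}.
$$

For $d\ge2$, the first term is at least $\frac d6\log_2K$. This has two consequences.

- Since $K\ge\sqrt\kappa/2$, we get $Q=\Omega(d\log\kappa)$ for fixed $\delta<1$ and large $\kappa$, uniformly in $d\ge2$. This is [1, Theorem 7], proved there with random subspace codes.
- For fixed $\kappa>1$ we have $K>1$. If $1-\delta=2^{-ad}$ with $a\le\frac1{24}\log_2K$, then $Q\ge\frac d{12}\log_2K$. This is [1, Theorem 8], proved there with channel-coding error exponents.

The proof below constructs no code. Its first step is the standard converse for channel simulation (see [10, 11]). The average in (7) is the one that defines the classical cutoff rate [12].

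*Proof.* Pad the transcript to $Q$ bits. The output is a function $F(t,\omega)$ of the transcript $t$ and the sampler's randomness $\omega$. Define $F$ arbitrarily on impossible pairs. The measure $\nu=\sum_t\mathcal L(F(t,\omega))$ has mass $2^Q$ and does not depend on the target. Every output law is at most $\nu$.

Let $g$ be the density of the absolutely continuous part of $\nu$. Each target density $p$ overlaps its output law in mass at least $1-\delta$, so
$$
1-\delta\le\int\min(p,g)\le\int\sqrt{pg}.
$$
Average over a random target $p$ and apply Cauchy–Schwarz. With $p'$ an independent copy of $p$,
$$
(1-\delta)^2\le2^Q\int\bigl(\mathbb E\sqrt p\bigr)^2=2^Q\,\mathbb E\int\sqrt{pp'}. \tag{7}
$$

Choose $\Sigma$ block diagonal with $\lfloor d/2\rfloor$ blocks, each equal to $\operatorname{diag}(1,1/\kappa)$ rotated by an independent uniform angle. If $d$ is odd, let the last diagonal entry be $1$.

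The integral $\int\sqrt{pp'}$ factors over the blocks. Two blocks $S,S'$ at relative angle $\phi$ contribute the Gaussian integral
$$
\frac{(\det S\,\det S')^{1/4}}{\det\bigl((S+S')/2\bigr)^{1/2}}
=\Bigl(1+\frac{(\kappa-1)^2}{4\kappa}\sin^2\phi\Bigr)^{-1/2}
=(\cos^2\phi+K^2\sin^2\phi)^{-1/2}.
$$
For uniform $\phi$, the substitution $u=\tan\phi$ gives $\mathbb E(\cos^2\phi+K^2\sin^2\phi)^{-1}=1/K$. By Jensen's inequality, each block therefore contributes at most $K^{-1/2}$ in expectation. The blocks are independent, so (7) gives
$$
(1-\delta)^2\le2^QK^{-\lfloor d/2\rfloor/2}.
$$
Taking logarithms finishes the proof. ∎
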